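\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Embedded trapped modes for cylinders of arbitrary shape in a two-layer fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oblique linear water waves over one horizontal cylinder in the lower layer of a two-layer fluid are considered. Computations for circular cylinders and asymptotics for thin ones have suggested that such a cylinder has no trapped modes embedded in the continuous spectrum. We prove that, in every two-layer fluid, a cylinder of any prescribed shape supports an embedded trapped mode when its size and position are suitably chosen. No symmetry is assumed. If the cross-section is non-convex, has a corner, or more generally satisfies an explicit inequality, the size can be prescribed too, and embedded modes occur for infinitely many wavenumbers at every sufficiently large depth. The circle is the only shape which, in every fluid, ceases to trap at large depth; it does trap near an explicit critical depth. We also show that a circular cylinder has no trapped modes above the surface-wave cut-off, which extends Ursell's uniqueness theorem to oblique waves.
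\end{abstract}

\section{Introduction}

Ursell proved in 1950 that a submerged circular cylinder cannot trap waves whose crests are parallel to its axis \cite{U50}. A year later he showed that a thin cylinder does trap waves travelling along the axis, at a frequency below the continuous spectrum \cite{U51}. Modes of this kind are now well understood \cite{KMV}. Trapped modes \emph{embedded} in the continuous spectrum are much harder to find, since a small perturbation usually turns them into resonances. Unless a symmetry separates them from the propagating waves, they have mostly been obtained by taking streamlines of a known potential for the bodies \cite{M96,M00,KMM}, or by tuning a small perturbation \cite{Naz,ZMRP}. Neither method applies to a body of arbitrary given shape which is not small.

For a horizontal cylinder in a two-layer fluid the continuous spectrum is a ray $\lambda\ge\Lambda_1$. It contains a second cut-off $\Lambda_2$, above which surface waves propagate as well as interfacial ones. Kuznetsov \cite{K93} studied a cylinder in the lower layer by a perturbation method for nearly equal densities. He obtained two families of modes, one of them inside the continuous spectrum. The existence of an eigenvalue below $\Lambda_1$ was proved by Nazarov and Videman \cite{NV}. The computations of Linton and Cadby \cite{LC} for circular cylinders indicated, however, that the second family leaks, and embedded modes were found only for a pair of cylinders.

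The closest work to ours is that of Zhevandrov, Merzon, Romero Rodr\'\i guez and De la Paz M\'endez \cite{ZMRP}, who constructed exact solutions for thin cylinders. They found an embedded mode for a symmetric cylinder at a special depth in the upper layer. For a thin cylinder in the lower layer they proved that the resonance near $\Lambda_2$ never becomes an eigenvalue. As far as we know, it has remained open whether one cylinder in the lower layer can have an embedded trapped mode at all.

We show that \emph{every shape does so in every two-layer fluid}. For a non-circular shape the modes exist arbitrarily far below the interface. The circle is exceptional and traps by a different mechanism, which works only at moderate depth. For the circle we also prove that there are no trapped modes with $\lambda\ge\Lambda_2$, whatever the submergence. The last statement holds in a homogeneous fluid too. We know of no earlier proof of it for oblique waves and all submergences; see \cite{KMV,MM} for the available uniqueness criteria.

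The idea of the existence proof is the following. The cylinder binds a surface wave just below $\Lambda_2$, and this wave leaks along the interface with a complex amplitude $F$. Let us turn the cylinder about its axis through an angle $\chi$. If $F$ never vanished, its winding number over a full turn could not depend on the wavenumber $k$. To estimate this number we make $\chi$ complex. For a certain value of $\Im\chi$ the surface wave and the interfacial wave become complex conjugates of each other. There $F$ is essentially an energy, so it is positive and its size is governed by the support function of the cross-section. Unless that function is analytic in a definite strip, this forces $F$ to have a number of complex zeros proportional to $k$, and the winding number grows. Hence zeros cross the real axis again and again.

The passage to a secular equation and an orthogonality condition, by extracting the pole at the threshold, follows \cite{ZMRP}. Winding numbers of radiation amplitudes are used in optics to explain why a given bound state in the continuum persists \cite{Zhen}; see \cite{YL,LZ} for the theory of this persistence. The relation between the energy of exponential solutions and the support function is the basis of Ikehata's enclosure method \cite{Ike}. The uniqueness proof uses the rule of signs of Descartes and Laguerre \cite{PS}.

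Section 2 contains the statement of the problem, the results and some examples. Arbitrary cross-sections are treated in section 3, whose main part is section \ref{s34}, and the circle in section 4. The two appendices contain the derivation of the integral equation and some elementary estimates.

\section{Formulation and main results}

\subsection{Formulation}

The upper layer is $\Omega_1=\{-b<y<0\}$, and $\Omega_2$ is the part of the half-plane $y<-b$ outside the cylinder. Let $\beta\in(0,1)$ be the ratio of the upper density to the lower one, and $\alpha=1-\beta$. For waves with frequency $\omega$ and wavenumber $k>0$ along the cylinder, the potentials satisfy
\begin{equation}\label{P}
\begin{aligned}
&\Delta\phi_j=k^2\phi_j\ \text{ in }\Omega_j,\qquad \phi_{1y}=\lambda\phi_1\ \text{ on }y=0,\\
&\beta(\phi_{1y}-\lambda\phi_1)=\phi_{2y}-\lambda\phi_2,\quad \phi_{1y}=\phi_{2y}\ \text{ on }y=-b,\\
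&\partial\phi_2/\partial n=0\ \text{ on the cylinder},
\end{aligned}
\end{equation}
where $\lambda$ is $\omega^2$ divided by the acceleration of gravity. This is problem $L$ of \cite{ZMRP}. The cut-offs are
$$
\Lambda_1=\frac{\alpha k\tanh bk}{1+\beta\tanh bk},\qquad \Lambda_2=k .
$$
A \emph{trapped mode} is a non-zero weak solution of (\ref{P}) with $\phi_j\in H^1(\Omega_j)$. It is \emph{embedded} if $\lambda\ge\Lambda_1$.

By a \emph{shape} we mean a non-empty bounded open set $D\subset\R^2$ with Lipschitz boundary such that $\R^2\setminus\overline D$ is connected. Put
$$
R=\max_{X\in\overline D}|X|,\qquad \e(\chi)=(\sin\chi,\cos\chi).
$$
For $\ell>0$, $a>R$ and $\chi\in\R$ we consider the cross-section
$$
D(\ell,a,\chi)=\big\{\big(\ell X\cdot\e'(\chi),\ -b-\ell a+\ell X\cdot\e(\chi)\big):\ X\in D\big\}.
$$
Thus $D$ is magnified $\ell$ times and turned through the angle $\chi$, and its origin is placed at the distance $\ell a$ below the interface.

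\subsection{Main results}

\begin{teo}\label{T1}
For every $\beta\in(0,1)$, every $b>0$ and every shape $D$ there exist $\ell$, $a$, $\chi$ and $k$ such that the cylinder $D(\ell,a,\chi)$ supports a trapped mode with $\Lambda_1<\lambda<\Lambda_2$.
\end{teo}

This is a consequence of the more precise statements below. Introduce the support function of $D$ and its Fourier coefficients,
$$
h(\chi)=\max_{X\in\overline D}X\cdot\e(\chi),\qquad h_n=\frac1{2\pi}\int_0^{2\pi}h(\chi)e^{in\chi}\,d\chi .
$$
Here $2\pi h_0>0$ is the perimeter of the convex hull of $D$. The fluid enters through the number $\gamma(k)>0$ defined by
\begin{equation}\label{gam}
\alpha\cosh2\gamma=\beta+\coth(bk\cosh2\gamma).
\end{equation}
Its meaning is that the interfacial wave with $\lambda=\Lambda_2$ has the wavenumber $k\sinh2\gamma$ in the $x$-direction. Clearly $\gamma(k)\to\infty$ as $k\to0$, and $\gamma(k)\to\gamma_\infty$ as $k\to\infty$, where
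$$
\tanh\gamma_\infty=\sqrt\beta,\qquad \cosh\gamma_\infty=1/\sqrt\alpha .
$$
Our condition on the shape is
\begin{equation}\label{C}
(\cosh n\gamma-\cosh\gamma)\,|h_n|>(\cosh\gamma-1)\,h_0\quad\text{for some }n\ge2 .
\end{equation}
We shall see in section \ref{s23} that it holds for all $\gamma$ if $D$ is non-convex or has a corner, and for all large $\gamma$ if $D$ is not a disc.

\begin{teo}\label{T2}
Let $\beta\in(0,1)$ and $b>0$.

{\rm(i)} Fix $k>0$. Suppose that (\ref{C}) holds with $\gamma=\gamma(k)$, and let $a>R\cosh\gamma$. Then there is $M>1$ such that every interval $[L,ML]$ with $L$ large contains a size $\ell$ for which $D(\ell,a,\chi)$, with a suitable $\chi$, supports a trapped mode with $\Lambda_1<\lambda<\Lambda_2$.

{\rm(ii)} Fix $\ell=1$. Suppose that (\ref{C}) holds with $\gamma=\gamma_\infty$, and let $a>R\cosh\gamma$. Then there is $M>1$ such that every interval $[L,ML]$ with $L$ large contains a wavenumber $k$ for which $D(1,a,\chi)$, with a suitable $\chi$, supports a trapped mode with $\Lambda_1<\lambda<\Lambda_2$.
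\end{teo}

For polygons it is enough that the cylinder can turn without touching the interface.

\begin{teo}\label{T3}
If the convex hull of $D$ is a polygon, then both conclusions of Theorem \ref{T2} hold for every $a>R$ and every $M>1$.
\end{teo}

In the next two theorems $D=\{|X|<R\}$ and $\ell=1$. Put
$$
\Lambda_0=\frac{\alpha k\tanh bk}{1-\beta\tanh bk},\qquad\text{so that}\quad\Lambda_1<\Lambda_0<\Lambda_2 .
$$

\begin{teo}\label{T4}
{\rm(i)} For all $a>R$ and $k>0$, the circular cylinder has no trapped modes with $\lambda\ge\Lambda_2$ or with $\Lambda_1\le\lambda\le\Lambda_0$. Likewise, a totally submerged circular cylinder in a homogeneous fluid of infinite depth has no trapped modes with $\lambda\ge k$.

{\rm(ii)} There is $a_0=a_0(\beta,b,R)$ such that for $a>a_0$ the circular cylinder has no embedded trapped modes for any $k>0$.
\end{teo}

\begin{teo}\label{T5}
Let $\beta\in(0,1)$, $b>0$, $\gamma=\gamma_\infty$ and
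\begin{equation}\label{astar}
a^*=R\,\max_{s\in\R}\frac{\cosh(s/2)+\cosh(\gamma+s/2)-\cosh\gamma}{\cosh s}.
\end{equation}
Then $a^*>R$. For every sufficiently large $k$ there is a submergence $a(k)$ at which the circular cylinder supports a trapped mode with $\Lambda_1<\lambda<\Lambda_2$, and $a(k)\to a^*$ as $k\to\infty$.
\end{teo}

\begin{cor}\label{Cor}
A shape $D$ is a disc if and only if, for every $\beta$ and $b$, there is $a_0$ such that the cylinders $D(1,a,\chi)$ with $a>a_0$ have no embedded trapped modes for any $k$ and $\chi$.
\end{cor}

\subsection{Particular and limiting cases}\label{s23}

\begin{enumerate}
\item If (\ref{C}) fails, then $h_n=O(e^{-|n|\gamma})$, so $h$ is analytic in the strip $|\Im\chi|<\gamma$. Since $h$ is differentiable, each support line meets the convex hull of $\overline D$ at one point only. All boundary points of the hull are therefore extreme and belong to $\overline D$. As $\R^2\setminus\overline D$ is connected, $\overline D$ coincides with its hull. It has no corner, for otherwise $h+h''$ would vanish on an interval, hence identically, whereas $h_0>0$. Thus \emph{(\ref{C}) holds for all $\gamma>0$ if $D$ is not strictly convex or has a corner}.

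\item If $h_n=0$ for all $n\ge2$, the hull is a disc, and by item 1 so is $D$. Hence \emph{every shape other than a disc satisfies (\ref{C}) for large $\gamma$}. Since $\gamma(k)\to\infty$ as $k\to0$, Theorem \ref{T1} follows from Theorems \ref{T2}(i) and \ref{T5}. Since $\gamma_\infty\to\infty$ as $\beta\to1$, Corollary \ref{Cor} follows from Theorems \ref{T2}(ii) and \ref{T4}(ii).

\item For an ellipse with semi-axes $R_1>R_2$, the function $h$ has branch points at $\tanh|\Im\chi|=R_2/R_1$. So Theorem \ref{T2}(ii) applies whenever $R_2/R_1<\sqrt\beta$. For $\beta=0.97$ it suffices that the axes differ by two per cent. For the circle, (\ref{astar}) gives $a^*\approx3.27R$ when $\beta=0.97$ and $a^*\approx1.20R$ when $\beta=0.5$.

\item In \cite{ZMRP} the wavenumber is fixed and the size tends to zero, while our modes have $k\ell$ large, so the results are compatible. Our proof does not give the values of $k$ and $\chi$ explicitly. If both the size and the fluid are prescribed, the case of non-circular ovals violating (\ref{C}) remains open.
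\end{enumerate}

\section{Cylinder of arbitrary cross-section}

Division of all lengths by $\ell$ replaces $(\ell,k,b,\lambda)$ by $(1,\ell k,b/\ell,\ell\lambda)$. We therefore put $\ell=1$ from now on. Both parts of Theorem \ref{T2} then concern the limit $k\to\infty$, with $bk$ fixed in case (i) and $b$ fixed in case (ii). In either case $\gamma$ is a constant, and we treat the two together. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Integral equation}

We use the coordinates $X$ attached to the cylinder, so that $x=X\cdot\e'(\chi)$ and $Y:=y+b+a=X\cdot\e(\chi)$. The interface is $Y=a$. Let $D'=\R^2\setminus\overline D$ and
$$
\EE_G(u,v)=\int_G(\nabla u\cdot\nabla v+k^2uv)\,dX,\qquad \HH=\{u\in H^1(D):\ \Delta u=k^2u\}.
$$
For $u\in\HH$ let $w_u\in H^1(D')$ be the field scattered by $D$ in an unbounded fluid: $\Delta w_u=k^2w_u$ in $D'$ and $\partial_nw_u=-\partial_nu$ on $\partial D$. The symmetric bilinear form
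$$
[u,v]=\EE_D(u,v)+\EE_{D'}(w_u,w_v)
$$
makes $\HH$ a Hilbert space with the norm $\|u\|=[u,\bar u]^{1/2}$. Neither $\HH$ nor the form depends on $\chi$ or $a$.

The function $E(\zeta)=\exp(kX\cdot\e(\zeta))$ is an entire $2\pi$-periodic function of $\zeta$ with values in $\HH$, and $\overline{E(\zeta)}=E(\bar\zeta)$. We write throughout
$$
\tau=k\cosh\theta,\quad p=k\sinh\theta,\qquad\text{so that}\quad E(\chi+i\theta)=e^{\tau Y+ipx}.
$$
In Appendix 2 we show that for real $\xi,\eta$
\begin{align}
\|E(\xi+i\eta)\|&\le Ck\cosh\eta\;e^{kh(\xi)\cosh\eta},\qquad k\ge1,\label{up}\\
\ln\|E(\xi+i\eta)\|&=kh(\xi)\cosh\eta+o(k),\qquad k\to\infty.\label{as}
\end{align}
The second relation is uniform in $\xi$ and in bounded $\eta$. For a disc, (\ref{up}) holds for all $k>0$.

The action of the upper layer is described by the reflection coefficient
\begin{equation}\label{rho}
\varrho=\frac{\tau+\lambda}{\tau-\lambda}\left(1+\frac{2\beta\lambda}{q(\tau)}\right),\qquad q(\tau)=\alpha\tau-\lambda(\beta+\coth b\tau),
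\end{equation}
which we regard as an even function of $\theta$. For $\lambda,\tau>0$ we have $q'\ge\alpha$ and $q(\lambda)+2\beta\lambda=\lambda(1-\coth b\lambda)<0$. Hence $q+2\beta\lambda$ and $q$ each have one positive zero, $\tau_0$ and $\tau_1$ respectively, and
\begin{equation}\label{order}
\lambda<\tau_0<\tau_1;\qquad \tau_1\ge k\iff\lambda\ge\Lambda_1;\qquad \tau_0\le k\iff\lambda\le\Lambda_0 .
\end{equation}
For $u\in\HH$ put
$$
g(\theta)=[u,E(\chi-i\theta)],\qquad P(\theta)u=\frac1{4\pi}e^{-2a\tau}g(\theta)E(\chi+i\theta).
$$
The following statement is proved in Appendix 1.

\begin{prop}\label{red}
Problem (\ref{P}) with $\lambda>0$ has a trapped mode if and only if there is $u\in\HH$, $u\ne0$, such that $\varrho g$ has no real poles and
\begin{equation}\label{IE}
u=\int_\R\varrho\,P(\theta)u\,d\theta .
\end{equation}
The same is true for a homogeneous fluid with the free surface $Y=a$, if we take $\varrho=(\tau+\lambda)/(\tau-\lambda)$.
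\end{prop}

\subsection{Poles of $\varrho$}

Put $\lambda=k\cos\sigma$, where $\sigma$ is small and possibly complex. As $k\to\infty$ and $\sigma\to0$, the function
$$
q/k=\alpha\cosh\theta-\big(\beta+\coth(bk\cosh\theta)\big)\cos\sigma
$$
converges uniformly in $|\Im\theta|\le1$, with the error $O(|\sigma|^2+e^{-ck})$. The real zeros of the limit are $\pm2\gamma$, and they are simple.

Fix a small $\delta>0$. Let $\CC$ consist of the three circles of radius $\delta$ about $0,\pm2\gamma$ and of the part of the real axis outside them. By Rouch\'e's theorem there is $\sigma_0\in(0,\delta/2)$ such that the following holds for $|\sigma|\le\sigma_0$ and large $k$. The function $\varrho$ is uniformly bounded on $\CC$, and its only poles inside the circles are $\pm i\sigma$ and two simple poles $\pm\theta_1$, where
\begin{equation}\label{th1}
\theta_1=2\gamma+O(|\sigma|^2+e^{-ck}).
\end{equation}
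Here $\theta_1$ is analytic in $\sigma$ and real for real $\sigma$.

\begin{lem}\label{split}
For $0<\sigma\le\sigma_0$ and large $k$,
\begin{equation}\label{pv}
\mathrm{p.v.}\!\int_\R\varrho\,P(\theta)u\,d\theta=\frac\kappa\sigma\,[u,E(\chi)]\,E(\chi)+Tu,\qquad T=\int_\CC m(\theta)P(\theta)\,|d\theta|,
\end{equation}
where
$$
\kappa=r\,e^{-2ak}\sigma\cot\sigma,\qquad r=\frac{\coth b\lambda-1}{\coth b\lambda-1+2\beta}.
$$
The scalar density $m$ is analytic in $\sigma$ and uniformly bounded for $|\sigma|\le\sigma_0$, and $m=\varrho$ on the straight parts of $\CC$. If $a\cos\delta>R\cosh\eta_0$, then
\begin{equation}\label{Tn}
\|T\|\le e^{-ck}\qquad\text{for }|\sigma|\le\sigma_0,\ |\Im\chi|\le\eta_0\text{ and large }k.
\end{equation}
\end{lem}

\begin{proof}
Replace the real axis once by the path along the three upper semicircles and once by the path along the lower ones, and take the mean. The residues at $\pm\theta_1$ cancel. The residues of $\varrho$ at $\pm i\sigma$ are $\mp2ir\cot\sigma$. So the principal value equals the mean of the two contour integrals plus
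$$
2\pi r\cot\sigma\,\big(P(i\sigma)+P(-i\sigma)\big)=2\pi r\cot\sigma\left(2P(0)-\frac{\sigma^2}{\pi i}\oint_{|\theta|=\delta}\frac{P(\theta)\,d\theta}{\theta(\theta^2+\sigma^2)}\right).
$$
The term with $P(0)$ is the first term in (\ref{pv}). The remaining terms form $T$, and $m$ is bounded because $\varrho$ and $r$ are.

Let $\theta\in\CC$, $s=\Re\theta$ and $\eta=\Im\chi$. We use (\ref{up}), the inequality $h\le R$ and the identity $\cosh(\eta+s)+\cosh(\eta-s)=2\cosh\eta\cosh s$ to get
$$
\|P(\theta)\|\le Ck^2\cosh^2s\;\exp\{-2k(a\cos\delta-R\cosh\eta)\cosh s\}.
$$
Integration gives (\ref{Tn}).
\end{proof}

\subsection{Secular equation and orthogonality condition}

Let $\eta_0>0$ satisfy $a>R\cosh\eta_0$, and take $\delta$ so small that (\ref{Tn}) holds. For $|\Im\chi|\le\eta_0$ put $u=(1-T)^{-1}E(\chi)$ and consider the secular equation
\begin{equation}\label{sec}
\sigma=\kappa\,[u,E(\chi)].
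\end{equation}
Its right-hand side is analytic in $\sigma$ and $\chi$, and is $O(k^2e^{-2k(a-R\cosh\eta_0)})$. By Rouch\'e's theorem, for large $k$ it has exactly one root $\sigma=\sigma(\chi,k)$ in $|\sigma|\le\sigma_0$. This root is $O(e^{-ck})$ and analytic in $\chi$. We substitute it in $u$ and $\theta_1$ and define
$$
F(\chi,k)=[u,E(\chi+i\theta_1)].
$$
The function $F$ is analytic and $2\pi$-periodic in $\chi$ for $|\Im\chi|\le\eta_0$. It is jointly continuous in $\chi$, $k$ and $a$. Indeed, the Neumann series expresses both (\ref{sec}) and $F$ through the kernel $[E(\zeta),E(\zeta')]$, which is continuous in $k$, and our estimates are locally uniform in $a$.

\begin{lem}\label{orth}
If $k$ is large, $\chi$ is real and $F(\chi,k)=0$, then (\ref{P}) has a trapped mode with $\lambda=k\cos\sigma\in(\Lambda_1,\Lambda_2)$.
\end{lem}

\begin{proof}
For real $\chi$ and $0\le\sigma\le\sigma_0$ the operator $T$ preserves real-valued functions. This follows from (\ref{pv}), because $\varrho$ is real and even. Hence $u$ is real, and by (\ref{Tn}) the right-hand side of (\ref{sec}) is positive on $[0,\sigma_0]$. It is also less than $\sigma_0$, so the root $\sigma(\chi,k)$ is real and positive. Since $\Lambda_1<\alpha k$, we get $\Lambda_1<\lambda<\Lambda_2$.

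By (\ref{sec}) the right-hand side of (\ref{pv}) equals $E(\chi)+Tu=u$. Finally, $g(-\theta_1)=F=0$ and $g(\theta_1)=\overline{g(-\theta_1)}=0$. Thus $\varrho g$ has no real poles, and Proposition \ref{red} applies.
\end{proof}

Write $\chi=\xi+i\eta$ and put
\begin{gather*}
F^0(\chi,k)=[E(\chi),E(\chi+2i\gamma)],\\
A(\chi)=h(\xi)\big(\cosh\eta+\cosh(\eta+2\gamma)\big)=2h(\xi)\cosh\gamma\,\cosh(\eta+\gamma).
\end{gather*}
By (\ref{th1}), $\theta_1-2\gamma=O(e^{-ck})$. Cauchy's inequality on discs of radius $1/k$ shows that, for bounded $\eta$, the derivative $E'$ obeys (\ref{up}) with an extra factor $Ck$. Together with (\ref{up}) and (\ref{Tn}) this gives
\begin{equation}\label{FF0}
|F^0|\le Ck^2e^{kA},\qquad |F-F^0|\le e^{k(A-c)}.
\end{equation}
The first bound holds for all bounded $\eta$, the second for $|\eta|\le\eta_0$.

The key fact is that on the line $\eta=-\gamma$ the two arguments of the form defining $F^0$ are complex conjugate. By (\ref{as}),
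\begin{equation}\label{pos}
F^0(\xi-i\gamma,k)=\|E(\xi+i\gamma)\|^2=e^{kA(\xi-i\gamma)+o(k)}>0
\end{equation}
uniformly in $\xi$.

\subsection{Embedded eigenvalues}\label{s34}

Here we prove Theorem \ref{T2}. Since $a>R\cosh\gamma$, we can take $\eta_0>\gamma$. Let
$$
U=\ln|F|,\qquad U_n(\eta)=\frac1{2\pi}\int_0^{2\pi}U(\xi+i\eta)e^{in\xi}\,d\xi .
$$
By (\ref{FF0}) and (\ref{pos}), $F=(1+o(1))F^0$ on the line $\eta=-\gamma$. So $F$ has no zeros on this line, its argument there is periodic and $o(1)$, and
\begin{equation}\label{Ug}
U_n(-\gamma)=2kh_n\cosh\gamma+o(k).
\end{equation}

Consider a large $k$ for which $F(\cdot,k)$ has no real zeros. Let $\chi_1,\dots,\chi_N$, $N=N(k)$, be its zeros in the rectangle $0\le\xi<2\pi$, $-\gamma<\eta<0$, counted with multiplicity. We claim that
\begin{equation}\label{N}
c_1k\le N(k)\le c_2k
\end{equation}
with positive constants $c_1,c_2$.

The functions
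$$
\psi_0=-\eta,\qquad \psi_n=-\frac{\sinh n\eta}{n}\,e^{in\xi}\quad(n\ge1)
$$
are harmonic and periodic, and they vanish for $\eta=0$. We apply Green's formula to $U$ and $\psi_n$ over one period of the strip $-\gamma<\eta<0$. There $\Delta U$ is the sum of the masses $2\pi$ at the points $\chi_j$, so
$$
\sum_j\psi_n(\chi_j)=U_n(0)-U_n(-\gamma)\cosh n\gamma-\frac1{2\pi}\int_0^{2\pi}(\psi_n\,\partial_\eta U)\big|_{\eta=-\gamma}\,d\xi .
$$
Since $\partial_\eta U=-\partial_\xi\arg F$, integration by parts shows that the last term is $o(1)$ for fixed $n$.

For real $\xi$ put $V(\xi)=kA(\xi)-U(\xi)=2kh(\xi)\cosh^2\gamma-U(\xi)$. By the last formula and (\ref{Ug}), its Fourier coefficients are
\begin{equation}\label{Vn}
V_n=2k\cosh\gamma\,(\cosh\gamma-\cosh n\gamma)\,h_n-\sum_j\psi_n(\chi_j)+o(k),\qquad n\ge0 .
\end{equation}
By (\ref{FF0}) we have $V\ge-C\ln k$, and therefore $|V_n|\le V_0+o(k)$. We insert (\ref{Vn}) in this inequality and use $\psi_0(\chi_j)\ge0$ and $|\psi_n(\chi_j)|\le n^{-1}\sinh n\gamma$. The result is
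$$
\frac{\sinh n\gamma}{n}\,N\ge2k\cosh\gamma\,\big\{(\cosh n\gamma-\cosh\gamma)|h_n|-(\cosh\gamma-1)h_0\big\}-o(k).
$$
With $n$ taken from (\ref{C}), this is the lower bound in (\ref{N}).

For the upper bound we use Jensen's formula in the wider strip $-\gamma<\eta<\eta_0$, that is, the same identity with the test function $\eta_0-\eta$. It gives $\eta_0N\le U_0(\eta_0)-U_0(-\gamma)$, which is at most $Ck$ by (\ref{FF0}) and (\ref{Ug}).

Now take $M>\max(1,c_2/c_1)$ and a large $L$. Suppose that $F(\chi,k)\ne0$ for all real $\chi$ and all $k\in[L,ML]$. Then $F$ vanishes on neither boundary line of the strip $-\gamma<\eta<0$, so $N(k)$ is constant on $[L,ML]$ by the argument principle. Hence $c_1ML\le N(ML)=N(L)\le c_2L$, which is false. Thus $F$ has a real zero, and Theorem \ref{T2} follows from Lemma \ref{orth}.\qed

\subsection{Polygons}

Here we prove Theorem \ref{T3}. Now $\eta_0$ may be small, and only $F^0$ is defined on the line $\eta=-\gamma$. We use the following compactness theorem \cite[Theorem 4.1.9]{H}. Let a sequence of subharmonic functions in a domain be locally uniformly bounded above. Then either it tends to $-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function. That function is everywhere at least the upper limit of the subsequence.

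A period in $\xi$ splits into finitely many intervals on each of which $h(\xi)=X_0\cdot\e(\xi)$ for a vertex $X_0$. Let $I$ be the interior of one of them. In $I\times\R$ the function $A=2\cosh\gamma\,\Re\big(X_0\cdot\e(\chi+i\gamma)\big)$ is harmonic. Hence the functions
$$
v_k=k^{-1}\ln|F^0|-A
$$
are subharmonic there. By (\ref{FF0}), $v_k\le o(1)$ locally uniformly, and by (\ref{pos}), $v_k\to0$ for $\eta=-\gamma$. Any limit function is therefore non-positive and vanishes at interior points. By the maximum principle it is zero. Thus $v_k\to0$ in $L^1_{\rm loc}(I\times\R)$.

The second bound in (\ref{FF0}) now shows that $k^{-1}\ln|F|\to A$ in measure on a period of the strip $|\eta|<\eta_0$. By the compactness theorem the convergence holds in $L^1_{\rm loc}$ of this strip. Consequently
$$
k^{-1}U_0(\eta)\to2h_0\cosh\gamma\,\cosh(\eta+\gamma)\quad\text{in }L^1_{\rm loc}(-\eta_0,\eta_0).
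$$
The functions $U_0$ are convex, so the convergence is locally uniform and the one-sided derivatives converge too.

If $F(\cdot,k)$ has no real zeros, then $U_0'(0)=-W(k)$, where $W(k)$ is the winding number of $F$ over $0\le\chi\le2\pi$. For such $k$ we obtain
$$
W(k)=-kh_0\sinh2\gamma+o(k).
$$
For any $M>1$ and large $L$, the integer $W$ cannot be constant on $[L,ML]$. So $F$ has a real zero with $k$ in this interval, and Lemma \ref{orth} completes the proof.\qed

\section{Circular cylinder}

Let $D=\{|X|<R\}$ and $\chi=0$. In the polar coordinates $X=|X|\,\e(\varphi)$ the functions $f_j=I_j(k|X|)e^{ij\varphi}$, $j\in\mathbb Z$, form an orthogonal basis of $\HH$; here $I_j$ is the modified Bessel function. We have $E(i\theta)=\sum e^{j\theta}f_j$. Put $t_j=\|f_j\|^2=[f_j,f_{-j}]>0$. For $u=\sum u_jf_j$, equation (\ref{IE}) takes the form
\begin{equation}\label{mom}
u_j=\int_\R e^{j\theta}\mu(\theta)\,d\theta,\qquad \mu=\frac1{4\pi}\varrho\,e^{-2a\tau}g,\qquad g(\theta)=\sum_jt_ju_je^{j\theta}.
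\end{equation}
We also need the even entire function $J(\theta)=\sum t_je^{j\theta}$. It satisfies
\begin{equation}\label{J}
[E(i\theta),E(-i\theta')]=J(\theta+\theta'),\qquad |J(\theta)|\le J(\Re\theta)=\|E(\tfrac i2\Re\theta)\|^2 .
\end{equation}

\subsection{Uniqueness}

Here we prove Theorem \ref{T4}(i). In each of the cases listed there,
\begin{equation}\label{fac}
\varrho=\varrho_+\,d_0/d_1,\qquad \deg d_1=\deg d_0+2,
\end{equation}
where $d_0,d_1$ are polynomials in $\theta$ with real roots only, and $\varrho_+$ is continuous on $\R$ and positive for $\theta\ne0$. To see this, define $\theta_0,\theta_1,\theta_2\ge0$, when they exist, by $k\cosh\theta=\tau_0,\tau_1,\lambda$ respectively, and use (\ref{order}):
\begin{itemize}
\item for $\lambda\ge\Lambda_2$ take $d_0=\theta^2-\theta_0^2$ and $d_1=(\theta^2-\theta_1^2)(\theta^2-\theta_2^2)$;
\item for $\Lambda_1\le\lambda\le\Lambda_0$ take $d_0=1$ and $d_1=\theta^2-\theta_1^2$;
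\item for the homogeneous fluid take $d_0=1$ and $d_1=\theta^2-\theta_2^2$.
\end{itemize}

Let $\HH_{\R}$ be the real Hilbert space of those $u$ whose coefficients $u_j$ are real. Let $\mathcal L\subset\HH_\R$ be the closed subspace of finite codimension on which $g/d_1$ has no poles. Suppose that a trapped mode exists. System (\ref{mom}) is real, so it has a solution $u^0\in\mathcal L$, $u^0\neq0$. We want to count the real zeros of $g$, and we first arrange that there are finitely many.

\begin{lem}\label{fin}
There exist an integer $N$, a non-zero $u\in\mathcal L$ and a real continuous function $\ve(\theta)$ with $|\ve|<1$ such that
$$
u_j=0\quad(|j|>N),\qquad u_j=\int_\R e^{j\theta}(1+\ve)\mu\,d\theta\quad(|j|\le N),
$$
where $\mu$ is constructed from $u$ as in (\ref{mom}).
\end{lem}

\begin{proof}
For $u\in\mathcal L$ and a real continuous $\ve$ with compact support put
$$
B_\ve u=\int_\R(1+\ve)\mu\,E(i\theta)\,d\theta,\qquad \Psi(u,\ve)=u-B_\ve u .
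$$
The functional $u\mapsto\mu(\theta)$ on $\mathcal L$ is norm-continuous in $\theta$, also at the roots of $d_1$. Since $a>R$, the operator $B_\ve:\mathcal L\to\HH_\R$ is a norm-convergent integral of operators of rank one. Hence it is compact.

We have $\Psi(u^0,0)=0$, and the derivative of $\Psi$ at this point is
$$
\Psi'(v,\ve)=v-B_0v-\int_\R\ve\mu^0E(i\theta)\,d\theta ,
$$
where $\mu^0$ corresponds to $u^0$. The operator $v\mapsto v-B_0v$ has closed range of finite codimension in $\HH_\R$. The last integrals are dense in $\HH_\R$. Indeed, if $v$ is orthogonal to all of them, then $\mu^0(\theta)\sum t_jv_je^{j\theta}\equiv0$; since $\mu^0\not\equiv0$, analyticity gives $v=0$. We can therefore restrict $\ve$ to a finite-dimensional space $\mathcal V$ in such a way that $\Psi'$ maps $\mathcal L\times\mathcal V$ onto $\HH_\R$. Let $S$ be a bounded right inverse of $\Psi'$.

Let $\Pi_N$ be the orthogonal projection on the span of the $f_j$ with $|j|\le N$. By compactness, the maps $\Psi_N(u,\ve)=u-\Pi_NB_\ve u$ converge to $\Psi$ together with their derivatives, uniformly on bounded subsets of $\mathcal L\times\mathcal V$. Hence, for any sufficiently small ball about $0$ in $\HH_\R$ and for $N$ large, the map
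$$
z\mapsto z-\Psi_N\big((u^0,0)+Sz\big)
$$
is a contraction of this ball. Its fixed point gives a zero $(u,\ve)$ of $\Psi_N$ as close to $(u^0,0)$ as we wish. This zero has the required properties.
\end{proof}

Take $u$ and $\ve$ from the lemma, and put $\nu=(1+\ve)\mu$. The function $e^{N\theta}g$ is a non-zero polynomial in $e^\theta$. Let $Z$ be the number of real zeros of $g$, counted with multiplicity. By Descartes' rule, the sequence $u_{-N},\dots,u_N$ has at least $Z$ changes of sign. These numbers are values at integers of the function
$$
\hat\nu(s)=\int_\R e^{s\theta}\nu(\theta)\,d\theta ,
$$
so $\hat\nu$ has at least $Z$ distinct real zeros.

On the other hand, $\hat\nu$ has no more real zeros than $\nu$ has changes of sign. This is Laguerre's rule \cite[Part V]{PS}, and it follows by induction from Rolle's theorem. Namely, if $\nu$ changes sign at $\theta_*$, then $e^{s\theta_*}(e^{-s\theta_*}\hat\nu)'$ is the transform of $(\theta-\theta_*)\nu$, which has one change of sign fewer.

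By (\ref{fac}), $\nu$ has the sign of $d_0g/d_1$ for $\theta\neq0$, and this function has $Z-2$ real zeros. Thus $Z\le Z-2$. The contradiction proves Theorem \ref{T4}(i).\qed

\subsection{Large submergence}

Here we prove Theorem \ref{T4}(ii). In this subsection $k>0$ is arbitrary and the constants depend only on $\beta,b,R$. By part (i) we may assume that $\lambda<k<\tau_1$. From $q(\tau_1)=0$ and $\coth s\le1+1/s$ we get $\alpha\tau_1\le2k+1/b$.

For $\tau\ge k$ put $C_\tau=e^{\tau Y}\cos px$ and $S_\tau=e^{\tau Y}p^{-1}\sin px$. They are smooth in $\tau$, since the trigonometric factors are entire functions of $p^2=\tau^2-k^2$. By (\ref{eqv}) below, the norms of $C_\tau$, $S_\tau$ and of their $\tau$-derivatives are at most $Ce^{2R\tau}$. In particular,
\begin{equation}\label{CS}
\|C_\tau-C_k\|+\|p^2S_\tau\|\le C(\tau-k)e^{3R\tau}.
\end{equation}

By symmetry we may assume that the solution $u\ne0$ of (\ref{IE}) is even or odd in $x$. Put $G(\tau)=[u,C_\tau]$ in the first case and $G(\tau)=[u,S_\tau]$ in the second. Then $G(\tau_1)=0$ and, respectively,
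$$
u=\frac1{2\pi}\int_0^\infty\varrho\,Ge^{-2a\tau}C_\tau\frac{dp}\tau\qquad\text{or}\qquad u=\frac1{2\pi}\int_0^\infty\varrho\,Ge^{-2a\tau}p^2S_\tau\frac{dp}\tau .
$$
We have $|q(\tau)|\ge\alpha|\tau-\tau_1|$. So (\ref{rho}) and the mean value theorem give
$$
|\varrho\,G|\le\frac{C(1+k)\tau}{\tau-k}\,e^{2R(\tau+\tau_1)}\|u\|.
$$
Let $a\ge5R$. Using (\ref{CS}) and $\tau\ge(k+p)/2$, we find a number $z$, with $z=0$ in the odd case, such that
$$
\|u-zC_k\|\le\epsilon\|u\|,\qquad \epsilon=C(1+k)e^{2R\tau_1}\int_0^\infty e^{-a\tau}dp\le\frac Ca\,e^{(C-a/2)k}.
$$
For large $a$ we have $\epsilon<1/2$ for all $k$, and this excludes the odd case.

In the even case $|z|\,\|C_k\|\ge\|u\|/2$. Since $[u,C_{\tau_1}]=0$, it follows that
$$
[C_k,C_{\tau_1}]\le2\epsilon\,\|C_k\|\,\|C_{\tau_1}\|\le C\epsilon\,k\tau_1e^{2R\tau_1},
$$
where we used (\ref{up}). But by (\ref{J}) and (\ref{ED}) below,
$$
[C_k,C_{\tau_1}]=J(\theta_1)=\|E(i\theta_1/2)\|^2\ge2\pi R^2k^2\cosh^2(\theta_1/2)\ge\pi R^2k\tau_1 .
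$$
Hence $1\le Ca^{-1}e^{(C-a/2)k}$. If $a$ is large, this fails for every $k>0$.\qed

\subsection{Embedded eigenvalue}

Here we prove Theorem \ref{T5}. Thus $b$ is fixed, $\gamma=\gamma_\infty$ and $k\to\infty$. The quotient in (\ref{astar}) equals $1$ at $s=0$, has a positive derivative there, and tends to zero at infinity. So the maximum exists and $a^*>R$.

The function $u=(1-T)^{-1}E(0)$ is real and even in $x$. Therefore $F=F(0,k)$ is real and equals $[u,E(-i\theta_1)]$. It is continuous in $a$. By Lemma \ref{orth} it is enough to show that, for each fixed $a\ne a^*$ close to $a^*$, the sign of $F$ for large $k$ is that of $a-a^*$.

By (\ref{pv}) and (\ref{J}), $F=\sum_{n\ge0}F_n$, where $F_n=[T^nE(0),E(-i\theta_1)]$. Explicitly, $F_0=J(\theta_1)$ and
\begin{equation}\label{Fn}
F_n=\int_{\CC^n}J(s_1)J(s_1+s_2)\cdots J(s_n+\theta_1)\prod_{j=1}^n\frac{m(s_j)}{4\pi}e^{-2ak\cosh s_j}|ds_j| .
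\end{equation}
The term $F_n$ describes $n$ reflections at the interface. Put $s_0=0$, $s_{n+1}=2\gamma$ and
$$
Q_n(s;a)=2R\sum_{j=0}^n\cosh\frac{s_j+s_{j+1}}2-2a\sum_{j=1}^n\cosh s_j,\qquad \Phi_n(a)=\max_{s\in\R^n}Q_n(s;a).
$$
By convexity of $\cosh$ we have $Q_n\le R(1+\cosh2\gamma)-2(a-R)\sum_1^n\cosh s_j$. So for $a>R$ and $n\ge1$ the maximum is attained, and $\Phi_n$ is continuous and strictly decreasing. Also $\Phi_0=2R\cosh\gamma$, and (\ref{astar}) says that $\Phi_1(a^*)=\Phi_0$.

\begin{lem}\label{Phi}
$\Phi_n(a^*)<\Phi_0$ for all $n\ge2$.
\end{lem}

\begin{proof}
Replacing each $s_j$ by $|s_j|$ does not decrease $Q_n$, so there is a maximizer with all $s_j\ge0$. The largest of $s_1,\dots,s_n$, say $s_j$, is less than $2\gamma$. Otherwise we would have $\partial Q_n/\partial s_j\le2(R-a^*)\sinh s_j<0$. Next,
\begin{multline*}
Q_n(s_1,\dots,s_n;a^*)-Q_{n-1}(s_2,\dots,s_n;a^*)\\
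=2R\left(\cosh\frac{s_1}2+\cosh\frac{s_1+s_2}2-\cosh\frac{s_2}2\right)-2a^*\cosh s_1 .
\end{multline*}
For $s_1=0$ this is $2(R-a^*)<0$. For $s_1>0$ it increases strictly with $s_2$, and it is non-positive at $s_2=2\gamma$ by (\ref{astar}). So it is negative at the maximizer. Hence $\Phi_n(a^*)<\Phi_{n-1}(a^*)$ for $n\ge2$.
\end{proof}

By (\ref{as}), $F_0=e^{k\Phi_0+o(k)}>0$. To estimate the other terms, note that $T$ does not depend on $\delta$, by (\ref{pv}). Since $\sigma\to0$, any small $\delta$ is admissible for large $k$. Given $a'\in(R,a)$, choose $\delta$ with $a\cos\delta>a'$. By (\ref{J}), (\ref{up}) and (\ref{th1}), the modulus of the integrand in (\ref{Fn}) is at most
\begin{equation}\label{bd}
C_nk^{2n+2}\exp\Big\{kQ_n(\Re s;a')-\sum_j\cosh\Re s_j\Big\}
\end{equation}
for large $k$. Letting $a'\to a$, we get $|F_n|\le e^{k\Phi_n(a)+o(k)}$ for each $n$. By (\ref{Tn}) and (\ref{up}) there is $n_0$, the same for all $a$ near $a^*$, such that $\sum_{n>n_0}|F_n|\le1$ for large $k$. In view of Lemma \ref{Phi}, for $a$ close to $a^*$ we obtain
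$$
F=(1+o(1))F_0+F_1 .
$$
If $a>a^*$, then $\Phi_1(a)<\Phi_0$, and $F>0$ for large $k$.

Let $a<a^*$, so that $\Phi_1(a)>\Phi_0$. The derivative
$$
\partial_sQ_1=R\sinh(s/2)+R\sinh(\gamma+s/2)-2a\sinh s
$$
is positive for $s\le0$ and negative for $s\ge2\gamma$. Hence the supremum of $Q_1$ outside $(0,2\gamma)$ is strictly less than $\Phi_1(a)$. Take $a'$ close to $a$ and $\delta$ small. Then all maximizers of $Q_1(\cdot\,;a)$ lie inside the segment $[\delta,2\gamma-\delta]$, and by (\ref{bd}) the rest of $\CC$ contributes $O(e^{k(\Phi_1(a)-c)})$ to $F_1$. On this segment the factors $J$ are positive, while
$$
m(s)=\varrho\to\frac{\cosh s+1}{\cosh s-\cosh2\gamma}<0
$$
uniformly. By (\ref{as}) we conclude that $F_1=-e^{k\Phi_1(a)+o(k)}$. Thus $F<0$ for large $k$, and Theorem \ref{T5} is proved.\qed

\appendix

\section{Appendix 1. Derivation of the integral equation}

We prove Proposition \ref{red}. Let $\mathcal G(X)=(2\pi)^{-1}K_0(k|X|)$ be the fundamental solution of $k^2-\Delta$, and let the normal $n$ point out of $D$. Green's formula gives $[u,v]=\int_{\partial D}(u+w_u)\,\partial_nv\,dl$. Applying it also to $w_u$ in $D'$ and to $u$ in $D$, we find that $w_u(X)=[u,\mathcal G(X-\cdot)]$ for $X\in D'$. For $Y>0$ we have $\mathcal G=(4\pi)^{-1}\int e^{ipx-\tau Y}d\theta$. Hence
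\begin{equation}\label{w}
w_u=\frac1{4\pi}\int_\R g(\theta)e^{ipx-\tau Y}d\theta,\qquad Y>R,
\end{equation}
where $g=O(\tau e^{R\tau})$.

Consider one Fourier component,
$$
\phi_2=\big(e^{-\tau(y+b)}+\varrho\,e^{\tau(y+b)}\big)e^{ipx},\qquad \phi_1=B\,\frac{\tau\cosh\tau y+\lambda\sinh\tau y}{\cosh b\tau}\,e^{ipx}.
$$
Here $\phi_1$ is the general solution satisfying the free surface condition. With $t=\tanh b\tau$, the interface conditions read
$$
\varrho-1=B(\lambda-\tau t),\qquad \lambda(\varrho+1)=B\big(\lambda\tau-(\alpha\tau^2+\beta\lambda^2)t\big).
$$
For $\tau\neq\lambda,\tau_1$ their unique solution is (\ref{rho}) together with $B=-2\lambda/\big((\tau-\lambda)\,t\,q\big)$. By (\ref{order}), $B$ and $\varrho$ have the same real poles in $\theta$, of the same orders. For a homogeneous fluid the free surface condition gives $\varrho=(\tau+\lambda)/(\tau-\lambda)$ directly, and the rest of the argument is the same with $\phi_1$ omitted.

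Let $(\phi_1,\phi_2)$ be a trapped mode. Take $\psi\in C_0^\infty(\{Y<a\})$ equal to $1$ near $\overline D$. Put $f=(k^2-\Delta)(\psi\phi_2)$ in $D'$ and $f=0$ in $\overline D$, and
$$
u=(1-\psi)\phi_2+\mathcal G*f,\qquad w=\psi\phi_2-\mathcal G*f .
$$
Then $\phi_2=u+w$, where $u$ and $w$ are $H^1$ solutions of $\Delta v=k^2v$ in the half-plane $Y<a$ and in $D'$ respectively. The Neumann condition means that $w=w_u$. We apply the Fourier transform in $x$ in the region $Y>R$. By (\ref{w}) and the computation above,
\begin{equation}\label{u}
u=\frac1{4\pi}\int_\R\varrho\,e^{-2a\tau}g(\theta)e^{ipx+\tau Y}d\theta,\qquad Y<a .
\end{equation}
The Fourier transform of $u(\cdot,Y)$ is square integrable, so $\varrho g$ has no real poles. The restriction of (\ref{u}) to $D$ is (\ref{IE}). If $u=0$ in $D$, then $g=0$, and both potentials vanish.

Conversely, let $u\neq0$ solve (\ref{IE}), and let $\varrho g$ have no real poles. Extend $u$ to $Y<a$ by (\ref{u}) and put $\phi_2=u+w_u$. Define $\phi_1$ as the integral of the components above with the weight $(4\pi)^{-1}e^{-a\tau}g\,d\theta$. All the amplitudes are regular on the real axis, and they decay exponentially in $\tau$ because $a>R$. So we obtain a solution of (\ref{P}) with $\phi_j\in H^1(\Omega_j)$. It is non-zero since $g\not\equiv0$.\qed

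\section{Appendix 2. Estimates of the norm}

We have
\begin{equation}\label{eqv}
\EE_D(u,\bar u)\le\|u\|^2\le C\,\EE_D(u,\bar u),
\end{equation}
with $C$ independent of $k\ge1$, and for a disc independent of $k>0$. To see this, extend $w=w_u$ into $D$ so that $\EE_D(w,\bar w)\le C\EE_{D'}(w,\bar w)$. For $k\geq1$ any extension operator bounded in both $L^2$ and $H^1$ will do. For a disc we use inversion in its boundary, which preserves the Dirichlet integral and decreases the $L^2$ norm. The boundary condition for $w$ gives $\EE_{D'}(w,\bar w)=\EE_D(u,\bar w)$, and (\ref{eqv}) follows by the Cauchy--Schwarz inequality.

For $u=E(\xi+i\eta)$ and $\tau=k\cosh\eta$ a direct computation gives
\begin{equation}\label{ED}
\EE_D(u,\bar u)=2\tau^2\int_De^{2\tau X\cdot\e(\xi)}\,dX .
\end{equation}
This implies (\ref{up}). Further, for each $\ve>0$ the disc of radius $\ve$ about any point of $\overline D$ meets $D$ in a set of area at least $c_\ve>0$. So the integral in (\ref{ED}) is at least $c_\ve e^{2\tau(h(\xi)-\ve)}$, which together with (\ref{up}) gives (\ref{as}). For the disc $|X|<R$ the integral is at least $\pi R^2$ by Jensen's inequality.

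\begin{thebibliography}{99}

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Ike} M. Ikehata, Reconstruction of the support function for inclusion from boundary measurements, \emph{J. Inverse Ill-Posed Probl.} 8 (2000), 367--378.

\bibitem{K93} N. Kuznetsov, Trapped modes of internal waves in a channel spanned by a submerged cylinder, \emph{J. Fluid Mech.} 254 (1993), 113--126.

\bibitem{KMV} N. Kuznetsov, V. Maz'ya and B. Vainberg, \emph{Linear Water Waves: A Mathematical Approach}, Cambridge University Press, 2002.

\bibitem{KMM} N. Kuznetsov, M. McIver and P. McIver, Wave interaction with two-dimensional bodies floating in a two-layer fluid: uniqueness and trapped modes, \emph{J. Fluid Mech.} 490 (2003), 321--331.

\bibitem{LC} C. M. Linton and J. R. Cadby, Trapped modes in a two-layer fluid, \emph{J. Fluid Mech.} 481 (2003), 215--234.

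\bibitem{LZ} Y. Y. Lu and J. Zhou, Local robustness of bound states in the continuum through scattering-matrix eigenvector continuation, arXiv:2603.08489.

\bibitem{M96} M. McIver, An example of non-uniqueness in the two-dimensional linear water wave problem, \emph{J. Fluid Mech.} 315 (1996), 257--266.

\bibitem{M00} M. McIver, Trapped modes supported by submerged obstacles, \emph{Proc. R. Soc. Lond. A} 456 (2000), 1851--1860.

\bibitem{MM} O. V. Motygin and P. McIver, A uniqueness criterion for linear problems of wave-body interaction, \emph{IMA J. Appl. Math.} 68 (2003), 229--250.

\bibitem{Naz} S. A. Nazarov, Enforced stability of a simple eigenvalue in the continuous spectrum of a waveguide, \emph{Funct. Anal. Appl.} 47 (2013), 195--209.

\bibitem{NV} S. A. Nazarov and J. H. Videman, A sufficient condition for the existence of trapped modes for oblique waves in a two-layer fluid, \emph{Proc. R. Soc. A} 465 (2009), 3799--3816.

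\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{U50} F. Ursell, Surface waves on deep water in the presence of a submerged circular cylinder I, II, \emph{Proc. Camb. Phil. Soc.} 46 (1950), 141--158.

\bibitem{U51} F. Ursell, Trapping modes in the theory of surface waves, \emph{Proc. Camb. Phil. Soc.} 47 (1951), 347--358.

\bibitem{YL} L. Yuan and Y. Y. Lu, On the robustness of bound states in the continuum in waveguides with lateral leakage channels, arXiv:2012.15506.

\bibitem{Zhen} B. Zhen, C. W. Hsu, L. Lu, A. D. Stone and M. Solja\v{c}i\'c, Topological nature of optical bound states in the continuum, \emph{Phys. Rev. Lett.} 113 (2014), 257401.

\bibitem{ZMRP} P. Zhevandrov, A. Merzon, M. I. Romero Rodr\'\i guez and J. E. De la Paz M\'endez, Trapped modes and resonances for thin horizontal cylinders in a two-layer fluid, arXiv:2011.10156.

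\end{thebibliography}
\end{document}
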